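# Pivotal structures on factorization homology by cutting slits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becerra and Woike state that the factorization homology of a unimodular finite ribbon category over a marked surface is a pivotal module category. We give a short construction of the pivotal structure. Cutting the surface into discs exhibits its moduli algebra as the image of a symmetric Frobenius algebra under a pivotal tensor functor. An elementary surgery on arcs shows that the result does not depend on the cuts.

Their definition of "pivotal" also requires the module category to be exact. We show that this part of their statement is false, already for the annulus. We prove the rest with no extra hypothesis, and so obtain their statement verbatim in every case in which it is true.

## 1. The result

We work over an algebraically closed field $k$. In a pivotal finite tensor category $\mathcal C$ we identify $X^{**}=X$, and write $\mathrm{ev}_X:X^*\otimes X\to\mathbf 1$ and $\mathrm{coev}_X:\mathbf 1\to X\otimes X^*$.

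Let $\mathcal M$ be a finite left $\mathcal C$-module category with internal hom $[M,N]$. A morphism $\varphi:X\to[M,N]$ corresponds to a morphism $\varphi^\flat:X\triangleright M\to N$. The duality adjunctions give a canonical isomorphism

$$[X\triangleright M,\,Y\triangleright N]\cong Y\otimes[M,N]\otimes X^*.\tag{1}$$

An object $M$ is *$\mathcal C$-projective* if $[M,-]$ is exact. Equivalently, $P\triangleright M$ is projective for every projective $P\in\mathcal C$. The category $\mathcal M$ is *exact* if all its objects are $\mathcal C$-projective.

**Definition.** A *pivotal structure* on $\mathcal M$ is a natural family of isomorphisms

$$\Phi_{M,N}:[M,N]\longrightarrow[N,M]^*\qquad(M\ \ \mathcal C\text{-projective},\ N\text{ arbitrary})$$

such that $\Phi_{X\triangleright M,Y\triangleright N}=Y\otimes\Phi_{M,N}\otimes X^*$ under (1).

For exact $\mathcal M$, this says that the identity module functor is a relative Serre functor. That is the definition of [Sh1], used in [BW, §2.7]. Pivotal structures without exactness are studied in [Sh2, §6]. The restriction on $M$ is forced: $[-,M]^*$ is right exact, so $[M,-]\cong[-,M]^*$ implies that $M$ is $\mathcal C$-projective.

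A *marked surface* is a compact oriented surface $\Sigma$ with $n$ disjoint parametrized boundary intervals, at least one in each component. For a finite ribbon category $\mathcal A$, the factorization homology $\int_\Sigma\mathcal A$ is a left $\mathcal A^{\boxtimes n}$-module category. The empty embedding defines an object $\mathcal O$ in it, and $a_\Sigma=[\mathcal O,\mathcal O]$ is the *moduli algebra*.

**Theorem.** *Let $\mathcal A$ be a unimodular finite ribbon category with a trivialization $\alpha\cong\mathbf 1$ of its distinguished invertible object. Let $\Sigma$ be a marked surface with $n$ intervals. Then the $\mathcal A^{\boxtimes n}$-module category $\int_\Sigma\mathcal A$ has a canonical pivotal structure. It also has a canonical module trace (§2), and $a_\Sigma$ is canonically a symmetric Frobenius algebra. All three structures are preserved by diffeomorphisms that preserve the orientation and the parametrized intervals.*

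### Previous work and what is new

The pivotal structure is the subject of the main theorem of Becerra and Woike [BW, Theorem 3.11]. Theirs is the only earlier argument I know. They glue discs along the edges of a ribbon graph. For each gluing they determine the projective objects, the homs and the Nakayama functor of a balanced Deligne product, and they check that a trivialization of this functor respects the remaining action. Independence of choices rests on the theorem that any two ribbon graph models are related by contractions.

This paper contributes three things.

1. **Existence without gluing any structure (§4).** We cut along arcs that start *inside* the marked intervals. Undoing such cuts just applies a tensor product functor to the moduli algebra. This functor is pivotal, so it preserves symmetric Frobenius algebras.
2. **Independence of choices without ribbon graphs (§5).** The topological input is one arc surgery, proved in a few lines.
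3. **A correction (§6).** The statement in [BW] includes exactness of $\int_\Sigma\mathcal A$, which is false in general. Whenever $\int_\Sigma\mathcal A$ is exact, the Theorem gives their statement exactly.

No result of [BW] is used. Describing moduli algebras by base change is an idea of [BBJ], and undoing our cuts is the operation known as fusion [LS, CL]. The two lemmas of §3 are versions of known relations between traces, pivotal structures and Frobenius algebras [Sc, Sh1, Sh2, SS]; we prove them directly. The surgery is the standard one for arcs, as in [H].

## 2. Standard input

A *module trace* on $\mathcal M$ is a family of linear maps $\tau_P:\mathrm{End}(P)\to k$, for $P\in\mathcal M$ projective, with the following three properties. We write

$$\langle f,g\rangle=\tau_P(gf)\qquad\text{for } f:P\to N,\ g:N\to P.$$

* *Cyclicity:* $\tau_P(gf)=\tau_N(fg)$ if $N$ is also projective.
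* *Nondegeneracy:* the pairing $\langle\,,\rangle$ is perfect for every $N\in\mathcal M$.
* *Partial trace:* $\tau_{X\triangleright P}(f)=\tau_P\big((\mathrm{ev}_X\triangleright P)(X^*\triangleright f)(\mathrm{coev}_{X^*}\triangleright P)\big)$.

Morphisms that correspond under a duality adjunction are called *mates*. Suppose $f:P\to Y\triangleright N$ and $g:Y\triangleright N\to P$ have mates $f':Y^*\triangleright P\to N$ and $g':N\to Y^*\triangleright P$. By the zigzag identities, the partial trace of $g'f'$ is $gf$. Hence

$$\langle f,g\rangle=\langle f',g'\rangle.\tag{2}$$

We often define a morphism $X\to X'$ by giving maps $\mathrm{Hom}(P,X)\to\mathrm{Hom}(P,X')$ that are natural in the projective object $P$.

Besides basic facts about finite tensor categories [EGNO], we use three standard results.

**(A) Modified traces** [GKP, SS, SW]. A unimodular finite ribbon category $\mathcal A$ has a module trace $t$ as a left module over itself. Every cyclic family with the partial trace property is a multiple of $t$, and a trivialization $\alpha\cong\mathbf 1$ fixes the normalization. The trace is *two-sided*: it also has the right partial trace property, so the mirror image of (2) holds.

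This also applies to $\mathcal A^{\boxtimes m}$. By uniqueness in each factor, we may normalize its trace so that $t(f_1\boxtimes\dots\boxtimes f_m)=t(f_1)\cdots t(f_m)$.

**(B) Monadicity and base change** [BBJ, §4; DSS, Theorem 3.3]. Write $\mathcal C_a$ for the category of right modules over an algebra $a\in\mathcal C$. Call $O\in\mathcal M$ a *progenerator* if $[O,-]$ is exact and faithful. In that case $[O,-]:\mathcal M\to\mathcal C_{[O,O]}$ is an equivalence of module categories. If $T:\mathcal B\to\mathcal C$ is an essentially surjective tensor functor and $b\in\mathcal B$ is an algebra, then

$$\mathcal C\boxtimes_{\mathcal B}\mathcal B_b\simeq\mathcal C_{T(b)},\qquad X\boxtimes M\mapsto X\otimes T(M).$$

**(C) Factorization homology** [AF, BBJ]. It is functorial for oriented embeddings and isotopies, takes disjoint unions to Deligne products, and takes a disc to $\mathcal A$ with $\mathcal O=\mathbf 1$. It satisfies excision: gluing two surfaces along $m$ intervals gives the relative tensor product over $\mathcal A^{\boxtimes m}$. Including $m\geq1$ intervals into one interval induces, on the acting categories, the tensor functor

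$$T_m:\mathcal A^{\boxtimes m}\to\mathcal A,\qquad X_1\boxtimes\dots\boxtimes X_m\mapsto X_1\otimes\dots\otimes X_m,$$

whose monoidal structure is given by the braiding.

## 3. Traces and Frobenius algebras

In this section $\mathcal C$ is a pivotal finite tensor category with a two-sided trace $t$.

Let $(a,\mu,\eta)$ be an algebra in $\mathcal C$ and let $\lambda:a\to\mathbf 1$. The pairing $\beta=\lambda\mu$ has two mates $R,L:a\to a^*$, defined by

$$\mathrm{ev}_a(R\otimes a)=\beta=\mathrm{ev}_{a^*}(a\otimes L).$$

The pair $(a,\lambda)$ is *symmetric Frobenius* if $R=L$ and this morphism is invertible.

**Lemma 1.** *Let $\mathcal M$ have a module trace.*

*(a) The trace induces a pivotal structure on $\mathcal M$.*

*(b) If $O$ is $\mathcal C$-projective, then $a=[O,O]$ is symmetric Frobenius for the form $\lambda$ defined by*

$$\langle\lambda\varphi,\,y\rangle=\langle\varphi^\flat,\,y\triangleright O\rangle\qquad(P\text{ projective},\ \varphi:P\to a,\ y:\mathbf 1\to P).\tag{3}$$

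*Proof.* (a) Let $M$ be $\mathcal C$-projective and $P\in\mathcal C$ projective. Every morphism $[N,M]^*\to P$ is $\psi^*$ for a unique $\psi:P^*\to[N,M]$. Let $\psi^\natural:N\to P\triangleright M$ be the mate of $\psi^\flat$. The assignments $\varphi\mapsto\varphi^\flat$ and $\psi\mapsto\psi^\natural$ are bijective, and both traces are nondegenerate. So the equation

$$\langle\Phi_{M,N}\,\varphi,\ \psi^*\rangle=\langle\varphi^\flat,\psi^\natural\rangle\tag{4}$$

defines a bijection $\mathrm{Hom}(P,[M,N])\to\mathrm{Hom}(P,[N,M]^*)$. By cyclicity it is natural in $P$, $M$ and $N$. It therefore defines a natural isomorphism $\Phi_{M,N}$.

Now take $\varphi:P\to[X\triangleright M,Y\triangleright N]$ and $\psi^*:[Y\triangleright N,X\triangleright M]^*\to P$, and put $P_1=Y^*\otimes P\otimes X$. Under (1) they have mates $\varphi_1:P_1\to[M,N]$ and $\psi_1^*:[N,M]^*\to P_1$. By the construction of (1), $\varphi_1^\flat$ and $\psi_1^\natural$ are the mates of $\varphi^\flat$ and $\psi^\natural$ with respect to $Y$. Using (2) on both sides in $\mathcal C$, then (4), then (2) in $\mathcal M$, we get

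$$\langle(Y\otimes\Phi_{M,N}\otimes X^*)\varphi,\psi^*\rangle=\langle\Phi_{M,N}\varphi_1,\psi_1^*\rangle=\langle\varphi_1^\flat,\psi_1^\natural\rangle=\langle\varphi^\flat,\psi^\natural\rangle.$$

This is the defining equation of $\Phi_{X\triangleright M,Y\triangleright N}$.

(b) Equation (3) defines $\lambda$, again by nondegeneracy and cyclicity. Take $\varphi:P\to a$ and $\psi:P^*\to a$. By (2), its mirror image, and (3),

$$\langle R\varphi,\psi^*\rangle=\langle\beta(\varphi\otimes\psi),\mathrm{coev}_P\rangle=\langle\varphi^\flat(P\triangleright\psi^\flat),\ \mathrm{coev}_P\triangleright O\rangle,$$

$$\langle L\varphi,\psi^*\rangle=\langle\beta(\psi\otimes\varphi),\mathrm{coev}_{P^*}\rangle=\langle\psi^\flat(P^*\triangleright\varphi^\flat),\ \mathrm{coev}_{P^*}\triangleright O\rangle.$$

Both right-hand sides equal $\tau(\psi^\natural\varphi^\flat)$, the first by cyclicity and the second by (2). Hence $R=L=\Phi_{O,O}$, which is invertible. ∎

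**Lemma 2.** *A symmetric Frobenius algebra $(a,\lambda)$ in $\mathcal C$ induces a module trace on $\mathcal C_a$.*

*Proof.* For $P\in\mathcal C$ projective and $F\in\mathrm{End}_a(P\otimes a)$, put

$$\tau(F)=t_P\big((P\otimes\lambda)\,F\,(P\otimes\eta)\big).$$

The partial trace property is inherited from $t$.

Since $R:a\to a^*$ is an isomorphism of right modules, $-\otimes a$ is both left and right adjoint to the forgetful functor. The two adjunction bijections are

$$\mathrm{Hom}_a(P\otimes a,N)\cong\mathrm{Hom}_{\mathcal C}(P,N),\qquad F\mapsto F(P\otimes\eta),$$

$$\mathrm{Hom}_a(N,P\otimes a)\cong\mathrm{Hom}_{\mathcal C}(N,P),\qquad G\mapsto(P\otimes\lambda)G.$$

They turn the pairing of $\tau$ into that of $t$, so $\tau$ is nondegenerate.

For cyclicity, let $F:P\otimes a\to Q\otimes a$ and $G:Q\otimes a\to P\otimes a$ restrict to $f:P\to Q\otimes a$ and $g:Q\to P\otimes a$. The mirror image of (2) and the cyclicity of $t$ give

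$$\tau(GF)=\langle f,\ (P\otimes\beta)(g\otimes a)\rangle=t_Q\big((Q\otimes\mathrm{ev}_{a^*})(f\otimes R)\,g\big).$$

As $R=L$, this equals $t_Q\big((Q\otimes\beta)(f\otimes a)g\big)=\tau(FG)$.

Finally, every projective $a$-module is a retract of some $P\otimes a$, say with inclusion $i$ and projection $p$. Put $\tau(F)=\tau(iFp)$. By cyclicity this is independent of the retraction, and the three properties pass to retracts. ∎

## 4. Existence

**The functors $T_m$ are pivotal.** Pivotality is the equality of two monoidal natural isomorphisms $T_m\Rightarrow T_m(-)^{**}$. They agree on each Deligne factor, where $T_m$ restricts to the identity monoidal functor. Being monoidal, they agree on every $X_1\boxtimes\dots\boxtimes X_m$. Every object is a quotient of such an object, so they agree everywhere.

Thus any Deligne product $T$ of functors $T_m$ is a pivotal tensor functor. It preserves both mates $R$ and $L$ of a pairing, and therefore preserves symmetric Frobenius algebras. It is also essentially surjective and preserves projective objects.

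**Discs.** Let $\Sigma$ be a union of $d$ marked discs. The equivalence $\int_\Sigma\mathcal A\simeq\mathcal A^{\boxtimes d}$ is canonical up to isomorphism, because oriented embeddings of a disc into a disc are isotopic. So $t$ gives a canonical trace on $\int_\Sigma\mathcal A$.

Draw each disc as a rectangle with its marked intervals on the top side. By (C), the action is $Y\triangleright Z=T(Y)\otimes Z$ for a functor $T$ as above. Since $T$ is pivotal, $t$ is a module trace.

The functor $[\mathcal O,-]$ is the right adjoint of $T$. It is exact because $T$ preserves projectives, and faithful because $T$ is essentially surjective. So $\mathcal O$ is a progenerator, and Lemma 1(b) gives a canonical symmetric Frobenius form $\lambda_\Sigma$ on $a_\Sigma$. It is the Deligne product of the forms of the individual discs.

**Slits.** A *slit* in a marked surface is a properly embedded arc from an interior point of a marked interval to an unmarked boundary point. A *slit system* $S$ is a finite set of disjoint slits.

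Cutting along $S$ gives a surface $\Sigma_S$, which we mark by the pieces of the old intervals. Each side of a slit is adjacent to one of these pieces, so every component of $\Sigma_S$ is marked. Call $S$ *filling* if $\Sigma_S$ is a union of discs.

Every slit system extends to a filling one. Indeed, suppose a component of $\Sigma_S$ is not a disc. If it has several boundary circles, join a marked point to an unmarked point on another circle. Otherwise it has positive genus; take a nonseparating arc and slide its ends to a marked and an unmarked point. In either case, slide the unmarked end off the sides of the earlier cuts. This gives a further slit of $\Sigma$, and adding it lowers the first Betti number $b_1(\Sigma_S)$.

Let $\mathcal B$ and $\mathcal C$ be the Deligne powers of $\mathcal A$ that act for $\Sigma_S$ and $\Sigma$. Ignoring the unmarked boundary, $\Sigma_S$ is simply $\Sigma\setminus S$. Its inclusion into $\Sigma$ induces a Deligne product $T_S:\mathcal B\to\mathcal C$ of functors $T_m$, and a functor

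$$\iota:\int_{\Sigma_S}\mathcal A\to\int_\Sigma\mathcal A,\qquad\iota(Y\triangleright M)\cong T_S(Y)\triangleright\iota M,\qquad\iota\mathcal O\cong\mathcal O.$$

So there is a canonical algebra map $\kappa_S:T_S(a_{\Sigma_S})\to a_\Sigma$, characterized by

$$\big(\kappa_S\circ T_S\varphi\big)^\flat=\iota(\varphi^\flat)\qquad\text{for all }\varphi:Y\to a_{\Sigma_S}.\tag{5}$$

**Lemma 3.** *For every marked surface, $\mathcal O$ is a progenerator. For every slit system $S$, the map $\kappa_S$ is an isomorphism.*

*Proof.* Let $V$ be the union of the marked intervals. Glue the rectangles $V\times[0,1]$ to $\Sigma_S$ along the marked intervals of $\Sigma_S$, viewed inside $V\times\{0\}$. The result is $\Sigma$ with an added collar, and with cuts that start on the unmarked boundary and stop in the interior. Shrinking these cuts identifies it with $\Sigma$. Excision therefore gives

$$\int_\Sigma\mathcal A\simeq\mathcal C\boxtimes_{\mathcal B}\int_{\Sigma_S}\mathcal A,$$

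where $\mathcal B$ acts on $\mathcal C$ through $T_S$, and $\iota=\mathbf 1\boxtimes-$.

Suppose $\mathcal O$ is a progenerator for $\Sigma_S$, and put $b=a_{\Sigma_S}$. By (B), $\iota$ becomes the functor $T_S:\mathcal B_b\to\mathcal C_{T_Sb}$. So the object $\mathcal O$ of $\Sigma$ is the free module $T_Sb$. This is a progenerator with internal endomorphism algebra $T_Sb$, and $\kappa_S$ becomes the identity.

The supposition holds when $S$ is filling. This proves the first claim for all marked surfaces. Hence the supposition holds for every $S$, which proves the second. ∎

From now on we identify $a_\Sigma=T_S(a_{\Sigma_S})$ by $\kappa_S$.

**Proof of existence.** Choose a filling system $S$. Then $(a_{\Sigma_S},\lambda_{\Sigma_S})$ is symmetric Frobenius and $T_S$ is pivotal. So $a_\Sigma$ is symmetric Frobenius with form

$$\lambda_{\Sigma,S}:=T_S(\lambda_{\Sigma_S}).$$

By Lemma 3 and (B), the functor $[\mathcal O,-]$ identifies $\int_\Sigma\mathcal A$ with $\mathcal C_{a_\Sigma}$. Lemma 2 gives a module trace, and Lemma 1(a) gives a pivotal structure. ∎

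## 5. Independence of the slits

The trace and the pivotal structure were built from $t$ and $\lambda_{\Sigma,S}$ without further choices. It remains to show that $\lambda_{\Sigma,S}$ does not depend on $S$.

Cutting can be done in stages, and by (5) the maps $\kappa$ compose accordingly. So for a slit $s$ in a filling system $S$,

$$\lambda_{\Sigma,S}=T_s\big(\lambda_{\Sigma_s,\,S\setminus s}\big).\tag{6}$$

**Lemma 4.** *If $\Sigma$ is a union of discs, then $\lambda_{\Sigma,S}=\lambda_\Sigma$ for every $S$.*

*Proof.* By (6), it suffices to treat one slit $s$ in one disc. Draw the disc as a rectangle with the marked intervals on top and $s$ vertical. Then $\mathcal C=\mathcal C_1\boxtimes\mathcal A\boxtimes\mathcal C_2$, where the middle factor belongs to the interval being cut. (A factor $\mathcal C_i$ with no intervals is $\mathrm{vect}$.) The two halves have Frobenius algebras $(a_1,\lambda_1)$ in $\mathcal C_1\boxtimes\mathcal A$ and $(a_2,\lambda_2)$ in $\mathcal A\boxtimes\mathcal C_2$. A bar will denote the tensor product functor $\mathcal C_i\to\mathcal A$.

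Choose epimorphisms $\varphi:X\boxtimes Y\to a_1$ and $\psi:Y'\boxtimes Z\to a_2$ with $X,Y,Y',Z$ projective. Then $\chi=T_s(\varphi\boxtimes\psi)$ is an epimorphism onto $a_\Sigma$, and $\chi^\flat=\varphi^\flat\otimes\psi^\flat$ by (5). It suffices to compose both forms with $\chi$ and pair the results with morphisms

$$w=x\boxtimes u\boxtimes z:\ \mathbf 1\to X\boxtimes(Y\otimes Y')\boxtimes Z.$$

Put $\varphi_x=\varphi^\flat(\bar x\otimes Y):Y\to\mathbf 1$ and $\psi_z=\psi^\flat(Y'\otimes\bar z):Y'\to\mathbf 1$. By (3) and cyclicity,

$$\langle\lambda_\Sigma\chi,w\rangle=\langle\varphi^\flat\otimes\psi^\flat,\ \bar x\otimes u\otimes\bar z\rangle=\langle\varphi_x\otimes\psi_z,u\rangle.$$

For the other form, write $\lambda_1\varphi=\sum_ip_i\boxtimes q_i$ and $\lambda_2\psi=\sum_jq'_j\boxtimes r_j$. For all $y:\mathbf 1\to Y$, equation (3) and cyclicity give $\sum_i\langle p_i,x\rangle\langle q_i,y\rangle=\langle\varphi_x,y\rangle$. Thus $\sum_i\langle p_i,x\rangle q_i=\varphi_x$, and likewise $\sum_j\langle r_j,z\rangle q'_j=\psi_z$. Therefore

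$$\langle\lambda_{\Sigma,s}\chi,w\rangle=\sum_{i,j}\langle p_i,x\rangle\langle q_i\otimes q'_j,u\rangle\langle r_j,z\rangle=\langle\varphi_x\otimes\psi_z,u\rangle.\qquad∎$$

The next lemma lets us add marked intervals when comparing two systems.

**Lemma 5.** *Let $S,S'$ be filling systems of $\Sigma$. Let $\Sigma^+$ be $\Sigma$ with one more marked interval, disjoint from $S$ and $S'$. If $\lambda_{\Sigma^+,S}=\lambda_{\Sigma^+,S'}$, then $\lambda_{\Sigma,S}=\lambda_{\Sigma,S'}$.*

*Proof.* Projective and injective objects coincide in a finite tensor category. Fix a monomorphism $x:\mathbf 1\to P$ into a projective object of $\mathcal A$. Let

$$H=\mathrm{id}\boxtimes\mathrm{Hom}(P,-):\ \mathcal C\boxtimes\mathcal A\to\mathcal C,$$

which is right adjoint to $-\boxtimes P$. A morphism $\varphi:Y\to H(a_{\Sigma^+})$ amounts to a morphism $\varphi^\flat:(Y\boxtimes P)\triangleright\mathcal O\to\mathcal O$. Precomposition with $(Y\boxtimes x)\triangleright\mathcal O$ therefore defines a morphism $r:H(a_{\Sigma^+})\to a_\Sigma$. The functional $\langle-,x\rangle$ defines a morphism $e:H(\mathbf 1)\to\mathbf 1$.

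Neither $r$ nor $e$ depends on $S$, so it suffices to prove that

$$r\text{ is an epimorphism,}\qquad\lambda_{\Sigma,S}\circ r=e\circ H(\lambda_{\Sigma^+,S}).\tag{7}$$

First let $\Sigma$ be a union of discs and $S=\emptyset$, and let $Y$ be projective. Then $Y\triangleright\mathcal O$ is projective in $\mathcal A^{\boxtimes d}$, hence injective. So the monomorphism $(Y\boxtimes x)\triangleright\mathcal O$ splits, and $\mathrm{Hom}(Y,r)$ is onto. Thus $r$ is an epimorphism. Now compose either side of the equation in (7) with $\varphi$, and pair with $y:\mathbf 1\to Y$. By (3) and cyclicity, both sides give $\langle\varphi^\flat,(y\boxtimes x)\triangleright\mathcal O\rangle$.

In general, apply the exact functor $T_S$ to (7) for the union of discs $\Sigma_S$. The new interval is not cut, so the corresponding functor for $\Sigma^+$ is $T_S\boxtimes\mathrm{id}$, and $H\circ(T_S\boxtimes\mathrm{id})\cong T_S\circ H$. Since $\iota$ commutes with the action at the new interval, (5) shows that $T_S$ takes the map $r$ of $\Sigma_S$ to that of $\Sigma$. We obtain (7) for $(\Sigma,S)$. ∎

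**Proposition 6.** *The form $\lambda_{\Sigma,S}$ is independent of the filling system $S$.*

*Proof.* We use induction on $b_1(\Sigma)$, for all markings at once. The case $b_1=0$ is Lemma 4. Otherwise fix a component $\Sigma_0$ that is not a disc. Below, "nonseparating" refers to arcs in $\Sigma_0$. It means that the class in $H_1(\Sigma_0,\partial\Sigma_0;\mathbb Z/2)$ is nonzero.

*Disjoint slits.* If $s$ is a nonseparating slit, then $b_1(\Sigma_s)<b_1(\Sigma)$. By (6) and induction, all filling systems containing $s$ give the same form, which we call $\lambda(s)$. Two disjoint nonseparating slits lie in a common filling system, so they give the same form. This holds for every marking of $\Sigma$.

*Surgery.* Let $S,S'$ be filling. Each contains a nonseparating slit, because its dual graph in $\Sigma_0$ is homotopy equivalent to $\Sigma_0$ and so contains a cycle. Choose such slits $s\in S$ and $s'\in S'$. Put $s_0=s$, and let $s_1$ be a disjoint parallel copy of $s$ in general position with respect to $s'$.

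Suppose $s_i$ meets $s'$, where $i\geq1$. Follow $s'$ from its unmarked end until it first meets $s_i$. Join each of the two halves of $s_i$ to this segment, and push the resulting arcs off $s_i$ and off the segment. Both new arcs are disjoint from $s_i$, meet $s'$ fewer times than $s_i$ does, and have an unmarked end. Their classes mod 2 add up to that of $s_i$, so one of them is nonseparating. Call it $s_{i+1}$.

The process stops at an arc disjoint from $s'$. We obtain nonseparating arcs

$$s=s_0,\ s_1,\ \dots,\ s_m=s',$$

each with an unmarked end, such that consecutive arcs are disjoint. We choose the ends of the intermediate arcs distinct from one another, from the ends of the slits in $S\cup S'$, and from the ends of the marked intervals.

*Conclusion.* Whenever some $s_i$ has two unmarked ends, mark a tiny interval around one of them. On the resulting surface $\Sigma^+$, every $s_i$ is a slit, and $S,S'$ are still filling systems. By the first step, applied to $\Sigma^+$,

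$$\lambda_{\Sigma^+,S}=\lambda(s_0)=\lambda(s_1)=\dots=\lambda(s_m)=\lambda_{\Sigma^+,S'}.$$

Lemma 5 removes the added intervals one at a time. ∎

**End of the proof of the Theorem.** By Proposition 6, all three structures are canonical. A diffeomorphism $f$ as in the Theorem maps the discs $\Sigma_S$ to the discs $\Sigma_{f(S)}$ and preserves their canonical traces. By (3) and (5), it carries $\lambda_{\Sigma,S}$ to $\lambda_{\Sigma,f(S)}$, which is the same form. Hence it also preserves the module trace and the pivotal structure. ∎

## 6. Exactness fails in general

Let $\Sigma$ be an annulus with one marked interval. One slit turns it into a disc with two marked intervals. By Lemma 3, $\int_\Sigma\mathcal A\simeq\mathcal A_a$ with $a=T_2(b)$, where $b$ is the moduli algebra of that disc.

**Example 1 (characteristic $p$).** Let $\mathcal A$ be the category of $\mathbb Z/p$-graded vector spaces, with trivial associator, braiding and twist. It is a semisimple ribbon category, hence unimodular.

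Here $b=\bigoplus_gk_g\boxtimes k_{-g}$, with multiplication given by the group law. So $a$ is the group algebra $k[\mathbb Z/p]$, placed in degree $0$. For the trivial $a$-module $k$, the functor $[k,-]$ takes $\mathbb Z/p$-invariants. This functor is not exact in characteristic $p$.

**Example 2 (over $\mathbb C$).** Let $\mathcal A$ be the category of finite-dimensional modules over a finite-dimensional, non-semisimple, factorizable ribbon Hopf algebra $U$. One may take $u_q(\mathfrak{sl}_2)$ at a root of unity of odd order at least $3$. Such a category is unimodular.

Here $a$ is the reflection equation algebra [BBJ]. The Drinfeld map identifies it with the algebra $U$ under the adjoint action [M, §7.4]. A right $a$-module in $\mathcal A$ is then the same as a $U$-bimodule, with left action $h\cdot m=(h_{(1)}m)h_{(2)}$. Tensoring with an object of $\mathcal A$ leaves the right action on the original factor.

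Let $P\neq0$ be projective and let $\mathbb C$ be the trivial bimodule. Then $P\triangleright\mathbb C$ has trivial right action. It is not a projective bimodule, because $U$ is not semisimple. So $\int_\Sigma\mathcal A$ is not exact.

These examples contradict [BW, Corollary 3.8], and with it the exactness clause of [BW, Theorem 3.11]. The gap is in the proof of [BW, Proposition 3.7(ii)], which asserts that every object of the balanced product has the form $\mathbf 1\boxtimes M$. Those objects are only the free modules. That balanced Deligne products need not preserve exactness is shown by Gainutdinov and Laugwitz [GL], who give an example similar to Example 1.

The Frobenius structure on $a_\Sigma$, the trace, and their invariance under diffeomorphisms do not need exactness. By the Theorem, they hold for every marked surface.
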